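# Gouy phase deficit of entangled biphotons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gouy phase of twin photons has been linked to their entanglement through the Rayleigh lengths of a pure double Gaussian wavefunction. We obtain a link that assumes neither purity nor a Gaussian form. When two on-axis detectors sweep their optical axes in opposite directions along a hyperbola, every separable state accumulates a total Gouy phase $G\ge d\pi$, where $d$ is the number of transverse dimensions. Allowing for local filters, the states that violate this bound are exactly the one-copy distillable ones. The deficit fixes the logarithmic negativity of the double Gaussian state and bounds that of any centred mixed Gaussian state. For general states, the Gouy phase also gives a lower bound on the dimension of the entanglement. We evaluate $G$ for type-I down-conversion with the full sinc phase-matching function and find a violation, without filters, for every crystal length and pump waist.

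## 1. Introduction

A beam that crosses a focus slips in phase relative to a plane wave. This effect, found by Gouy [1], amounts to $\pi/2$ per confined transverse direction for a Gaussian beam. It can be traced to the spread of transverse momentum [2], it has a geometric interpretation [3], and it survives in the correlation function of partially coherent light [4].

Spontaneous parametric down-conversion (SPDC) brings the effect into quantum optics. Kawase et al. observed the Gouy phase in the coincidences of type-I photon pairs [5], and Hiekkamäki et al. observed its enhancement for two-photon number states [6]. The transverse SPDC state is the product of a pump profile and a sinc phase-matching function [7]. The sinc is often replaced by a Gaussian, which gives the double Gaussian approximation. This replacement can mislead: the second moments of the sinc state diverge, so some variance tests that succeed in the approximation fail for the state itself [8].

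De Brito et al. [9] computed the Gouy phase and the logarithmic negativity $E_N$ of the double Gaussian state, and noted that both depend on the same two Rayleigh lengths. A double-slit measurement was then proposed within the same model [10]. This connection presupposes the state. Indeed, a product of two Gaussian beams with those Rayleigh lengths has exactly the same Gouy phase and no entanglement. More recently, Jinushi and Kobayashi [11] let the photons travel different distances and showed that a pure product state has no isolated on-axis phase singularities. Their argument concerns pure states, and the singularities are absent for a Gaussian pump. To our knowledge, no Gouy-phase criterion valid for general mixed states has been given.

Here we supply one, in terms of an accumulated phase $G$ defined in Eq. (2). We show the following.

1. Every separable state obeys $G\ge d\pi$. A state can be locally filtered into a violation if and only if it is one-copy distillable.
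2. The double Gaussian state has $E_N=d\,\mathrm{arccosh}(d\pi/G_{\min})$. Every centred Gaussian state has $E_N\ge\ln(d\pi/G)$.
3. The rate at which the Gouy phase grows bounds the entanglement dimension from below, for mixed and non-Gaussian states alike.
4. The sinc state violates $G\ge2\pi$ for all crystal lengths and pump waists.

We borrow the use of two distances from Ref. [11], the definition of phase through a correlation function from Ref. [4], and the disc representation from SU(1,1) coherent states [12]. The closest work in method is that of Callus, Gärttner and Haas [13], who test the partial transpose through derivatives of phase-space distributions at a point.

Section 2 defines the accumulated Gouy phase, and Section 3 relates it to entanglement. Section 4 treats the sinc state and evaluates the result for existing source parameters. Section 5 concludes.

## 2. Propagation of the biphoton state and Gouy phase

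We first define the Gouy phase of a general two-photon density operator $\rho$ and express it on the unit disc. We then evaluate it for Gaussian wavefunctions.

Each photon has wave number $k$ and $d=1$ or $2$ transverse coordinates. Paraxial propagation is generated by $H=p^2/2k$, with $\hbar=1$. An on-axis detector at distance $z$ is described by $\langle z|=\langle x=0|e^{-izH}$, and negative distances are reached by imaging. Replacing $z$ by $z-i\eta$, with $\eta>0$, inserts a Gaussian aperture $e^{-\eta H}$ in a Fourier plane. Values at real $z$ are understood as limits $\eta\to0$.

The coincidence rate is $I=\langle z_1,z_2|\rho|z_1,z_2\rangle$. The Gouy rate of photon $a=1,2$ is

$$
g_a=-\frac{\partial}{\partial z_a}\arg\langle z_1,z_2|\rho|z_1',z_2'\rangle\Big|_{z'=z}
=\frac{\mathrm{Re}\,\langle z_1,z_2|H_a\rho|z_1,z_2\rangle}{I}
=-\frac12\frac{\partial\ln I}{\partial\eta_a}. \tag{1}
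$$

For a pure state with on-axis amplitude $A=|A|e^{-i\zeta}$, we have $g_a=\partial\zeta/\partial z_a$, and $\zeta(z,z)$ is the phase studied in Ref. [9]. In general, $g_a$ is the fringe shift per unit length between neighbouring planes of one arm, recorded in coincidence with the other arm. By the last form in Eq. (1), it can also be read from the response of the counts to an aperture.

We move the detectors along a hyperbola $(z_1-c_1)(z_2-c_2)=z_0^2$, with freely chosen real $c_1,c_2$ and $z_0>0$. Over the two branches, each detector covers its whole axis once. The accumulated Gouy phase is

$$
G=\int\big(g_1|dz_1|+g_2|dz_2|\big)
=\int_{-\infty}^{\infty}\Big(g_1+\frac{z_0^2}{y^2}\,g_2\Big)dy, \tag{2}
$$

where $z_1=c_1+y$ and $z_2=c_2+z_0^2/y$. A product of two on-axis Gaussian beams gives $G=d\pi$.

In arm $a$, let $|n\rangle$ denote the even Hermite–Gauss modes ($d=1$) or the rotationally symmetric Laguerre–Gauss modes ($d=2$), with waist at $c_a$ and Rayleigh length $z_0$. The other modes of these bases vanish on the axis. Up to a common constant,

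$$
\langle z_a|n\rangle=\frac{\kappa_n u_a^n}{[z_0+i(z_a-c_a)]^{d/2}},\qquad
u_a=\frac{z_0-i(z_a-c_a)}{z_0+i(z_a-c_a)},\qquad
\kappa_n^2=\frac{\Gamma(n+d/2)}{n!\,\Gamma(d/2)}. \tag{3}
$$

The map $z_a\mapsto u_a=r_ae^{-i\varphi_a}$ takes the lower half-plane onto the unit disc. On the real axis, $\varphi_a=2\arctan[(z_a-c_a)/z_0]$. With $|\xi)=\sum_n\kappa_n\xi^n|n\rangle$, we obtain

$$
I\propto q(u_1,u_2)\prod_a|z_0+i(z_a-c_a)|^{-d},\qquad
q(u_1,u_2)=(\bar u_1,\bar u_2|\rho|\bar u_1,\bar u_2). \tag{4}
$$

The map is conformal, so $\partial_{\eta_a}=-(d\varphi_a/dz_a)\,\partial_{r_a}$ on the boundary. Equation (1) becomes

$$
g_a\,dz_a=\Big(\frac d4+\frac12\,\partial_{r_a}\ln q\Big)d\varphi_a . \tag{5}
$$

The hyperbola is the circle $(u_1,u_2)=(e^{-i\varphi},-e^{i\varphi})$. Whenever we speak of $G$, we require the state to be *regular*: near this circle, $q$ is positive and continuously differentiable up to the boundary. This ensures that the phase is defined along the scan.

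Put $Q(\xi)=q(\bar\xi,-\xi)$, and let $M(r)$ be the mean of $\ln Q$ on $|\xi|=r$. Adding Eq. (5) for the two photons and integrating gives

$$
G=d\pi+\pi M'(1). \tag{6}
$$

Consider now the momentum wavefunctions

$$
\Phi_{w,s}=\exp\Big[\frac{iw|p_1+p_2|^2+is|p_1-p_2|^2}{4k}\Big],\qquad \mathrm{Im}\,w>0,\quad \mathrm{Im}\,s\ge0. \tag{7}
$$

The double Gaussian state of Ref. [9] has $w=iz_+$ and $s=iz_-$, where $z_\pm$ are its Rayleigh lengths. A real $s$ gives the non-normalizable contribution of a thin crystal slice at $s$. Gaussian integration yields $A\propto D_{w,s}^{-d/2}$, with

$$
D_{w,s}=2z_1z_2-(w+s)(z_1+z_2)+2ws . \tag{8}
$$

Hence

$$
g_1=\frac d2\,\mathrm{Im}\frac{\partial_1D_{w,s}}{D_{w,s}}
=d\,\frac{|z_2-s|^2\,\mathrm{Im}\,w+|z_2-w|^2\,\mathrm{Im}\,s}{|D_{w,s}|^2}\ge0, \tag{9}
$$

and $g_2$ follows by exchanging the photons.

Suppose that $D_{w,s}$ does not vanish on the hyperbola, and put $\Delta=D_{w,s}(c_1,c_2)$. The integrand of Eq. (2) is then $\frac d2\,\mathrm{Im}[(2z_0^2-\Delta)/R(y)]$, where

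$$
R(y)=yD_{w,s}=(2c_2-w-s)y^2+(\Delta+2z_0^2)y+(2c_1-w-s)z_0^2 .
$$

The discriminant of $R$ is $(\Delta-2z_0^2)^2-4z_0^2(w-s)^2$. If both roots were in the same half-plane, the integral would vanish, whereas Eq. (9) makes it positive. One residue therefore contributes, and positivity fixes its sign:

$$
G_{w,s}=d\pi\,\mathrm{Re}\left[1-\frac{4z_0^2(w-s)^2}{(\Delta-2z_0^2)^2}\right]^{-1/2}, \tag{10}
$$

with the principal square root.

## 3. Entanglement and Gouy phase

We now show that a deficit of Gouy phase requires entanglement, and then ask how much entanglement the phase guarantees.

Let $\rho^{T_2}$ be the partial transpose in the mode basis of photon 2. A state is *one-copy distillable* if $\langle\chi|\rho^{T_2}|\chi\rangle<0$ for some vector $\chi$ of Schmidt rank at most two. Equivalently, a local projection turns it into an entangled pair of qubits [14]. Every entangled pure state has this property. No state with a positive partial transpose has it, and in particular no separable state [15].

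Partial transposition conjugates the second factor of a product vector. Therefore

$$
Q(\xi)=\langle e|\rho^{T_2}|e\rangle,\qquad e(\xi)=e_1\otimes e_2=|\xi)\otimes|-\xi),
$$

and $e$ is holomorphic in $\xi$. Wherever $Q>0$, differentiation gives

$$
\partial_\xi\partial_{\bar\xi}\ln Q
=\frac{\langle e'|\rho^{T_2}|e'\rangle}{Q}-\frac{|\langle e|\rho^{T_2}|e'\rangle|^2}{Q^2}
=\frac{\langle\chi|\rho^{T_2}|\chi\rangle}{Q}, \tag{11}
$$

where $\chi=e'-\lambda e$ and $\lambda=\langle e|\rho^{T_2}|e'\rangle/Q$. This vector has Schmidt rank at most two, because

$$
\chi=(e_1'-\lambda e_1)\otimes e_2+e_1\otimes e_2' .
$$

If $\rho$ is not one-copy distillable, Eq. (11) is nonnegative. At a zero of $Q$ we have $\ln Q=-\infty$, and the sub-mean-value inequality holds trivially. Thus $\ln Q$ is subharmonic in the whole disc, and its circular mean $M(r)$ is nondecreasing [16]. By Eq. (6), *every regular state that is not one-copy distillable, and in particular every regular separable state, satisfies*

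$$
\boxed{\,G\ge d\pi\,} \tag{12}
$$

Products of on-axis Gaussian beams attain the bound.

For the converse, let $\rho$ be one-copy distillable. Write a vector with negative expectation value as $\chi=f_1\otimes e_2+e_1\otimes f_2$, where $e_a$ and $f_a$ are now fixed vectors. We may assume that $\rho^{T_2}$ has a positive expectation value in $e_1\otimes e_2$. Indeed, this value is nonnegative, and it is a nonzero polynomial along the segment from $(e_1,e_2)$ to any pair where it is positive. An arbitrarily small change of $e_1,e_2$ therefore suffices.

Let $Q_*(\xi)$ be the expectation value of $\rho^{T_2}$ in $(e_1+\xi f_1)\otimes(e_2+\xi f_2)$. The first equality in Eq. (11) shows that $\ln Q_*$ has a strictly negative Laplacian at $\xi=0$.

A local filter $K_1\otimes K_2$ replaces the vector $e(\xi)$ by $(K_1^\dagger\otimes K_2^{T})e(\xi)$. Up to normalization, choose

$$
K_1^\dagger=|e_1\rangle\langle0|+\frac{\tau}{\kappa_1}|f_1\rangle\langle1|,\qquad
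K_2^{T}=|e_2\rangle\langle0|-\frac{\tau}{\kappa_1}|f_2\rangle\langle1| .
$$

The filtered state has $Q(\xi)\propto Q_*(\tau\xi)$. For small $\tau>0$ it is regular, and $\ln Q$ has a negative Laplacian on the closed disc. Hence $M'(1)<0$. Local filters cannot create one-copy distillability, so *a state violates Eq. (12) after suitable local filtering if and only if it is one-copy distillable.*

The double Gaussian state needs no filter. Take $c_a=0$ and $z_0=\sqrt{z_+z_-}$. Substituting Eq. (3) into Eq. (8) gives

$$
q\propto|1-tu_1u_2|^{-d},\qquad t=\left(\frac{\sqrt{z_+}-\sqrt{z_-}}{\sqrt{z_+}+\sqrt{z_-}}\right)^2 .
$$

By Eq. (5), its Gouy rates are

$$
g_a^{\rm DG}\,dz_a=\frac d4\,P(u_1u_2)\,d\varphi_a,\qquad P(v)=\frac{1-t^2}{|1-tv|^2}. \tag{13}
$$

The Poisson kernel $P$ takes its minimum $(1-t)/(1+t)$ at $u_1u_2=-1$, that is, all along $z_1z_2=z_+z_-$. On any other hyperbola each $\varphi_a$ still sweeps $2\pi$, so this one minimizes $G$. The logarithmic negativity is $\frac12|\ln(z_+/z_-)|$ per transverse direction [9]. We conclude that

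$$
G_{\min}=d\pi\,\frac{2\sqrt{z_+z_-}}{z_++z_-},\qquad
E_N=d\,\mathrm{arccosh}\frac{d\pi}{G_{\min}} . \tag{14}
$$

The Rayleigh lengths have dropped out of the second relation.

Next, let $\rho$ be any Gaussian state with zero mean and covariance matrix $V$. Its matrix elements in the mode basis decay exponentially. On the torus $|u_1|=|u_2|=1$, the function $q$ is proportional to a Gaussian probability density at the origin. The state is therefore regular.

Let $W$ be the Wigner function after propagation to $(z_1,z_2)$. The numerator in Eq. (1) is $\frac1{2k}\int(p_a^2-\frac14\nabla_{x_a}^2)W\,dp$, evaluated at $x=0$. In terms of the blocks of the propagated covariance matrix,

$$
2k\,g_a=\mathrm{tr}_a\big(V_{pp}-V_{px}V_{xx}^{-1}V_{xp}\big)+\tfrac14\,\mathrm{tr}_a\big(V_{xx}^{-1}\big), \tag{15}
$$

where $\mathrm{tr}_a$ sums the diagonal entries of photon $a$. Thus $G=G'+G''$, with two nonnegative terms that are homogeneous in $V$ of degrees $1$ and $-1$.

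Let $\nu$ be twice the smallest symplectic eigenvalue of the partially transposed covariance matrix. The partial transpose is positive exactly when $\nu\ge1$, and $E_N\ge-\ln\nu$ [17]. If $G<d\pi$, Eq. (12) forces $\nu<1$. Then $V/\nu\ge V$ describes a physical Gaussian state with positive partial transpose. Applying Eq. (12) to it gives

$$
d\pi\le G'/\nu+\nu G''\le G/\nu .
$$

Therefore *every centred Gaussian state, pure or mixed, satisfies*

$$
E_N\ge\ln(d\pi/G). \tag{16}
$$

For $d=1$ this cannot be improved. In units $k=z_0=1$, with $c_a=0$, take $\langle x_a^2\rangle=\langle p_a^2\rangle=\alpha$ and $\langle x_1x_2\rangle=-\langle p_1p_2\rangle=\alpha-\nu/2$, with all other covariances zero. For $0<\nu<1$ and large $\alpha$, this is a state with $E_N=-\ln\nu$. Equation (15) gives $G=\pi[\nu+(1-\nu^2)/4\alpha]$, which tends to $\pi\nu$.

For general states, two obstacles arise. First, admixing a product state that vanishes on the axes leaves $g_a$ unchanged but makes $E_N$ arbitrarily small. We therefore use the entanglement dimension $S$, the least integer such that $\rho$ is a mixture of pure states of Schmidt rank at most $S$ [18]. Local filters cannot increase it. Second, the single number $G$ cannot certify $S>2$. For $d=2$, the state $|00\rangle+\tau|11\rangle$ with $0<\tau<1$ has $G=2\pi-4\pi\tau/(1-\tau)$, which is unbounded below. We therefore use the rates at all pairs of distances.

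Take $d=2$, so that $\kappa_n=1$. Choose any reference lengths $z_+\ne z_-$, with $z_0$, $t$ and $g_a^{\rm DG}$ as in Eq. (13). Suppose that $q$ is continuously differentiable on the closed bidisc and positive on the torus, and that

$$
g_a(z_1,z_2)\le(1+\epsilon)\,g_a^{\rm DG}(z_1,z_2)\quad\text{for }a=1,2\text{ and all real }z_1,z_2 . \tag{17}
$$

Let $\rho_0=\sum_i|F^{(i)}\rangle\langle F^{(i)}|$ be the normalized projection of $\rho$ onto the modes $|m,n\rangle$. We identify $|m,n\rangle$ with $u_1^mu_2^n$ and normalize $q$ so that $q=\sum_i|F^{(i)}|^2$. With $v=u_1u_2$, the projected reference state is $\psi_t=\sqrt{1-t^2}/(1-tv)$.

Define $B^{(i)}=(1-tv)F^{(i)}$ and $q_B=\sum_i|B^{(i)}|^2$. On the torus, Eqs. (5), (13) and (17) give $\partial_{r_a}\ln q_B\le\epsilon P$, that is, $\partial_{r_a}q_B\le\epsilon(1-t^2)q$. Summing over $a$ and averaging over the torus, we find

$$
\sum_{i,m,n}(m+n)\,|B^{(i)}_{mn}|^2\le\epsilon(1-t^2). \tag{18}
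$$

To use this, split each $F=F^{(i)}$ into orthogonal parts,

$$
F=f_0(v)+\sum_{j\ge1}\big[u_1^jf_j(v)+u_2^jf_{-j}(v)\big].
$$

For one such part put $\beta(v)=(1-tv)f_j(v)=\sum_n\beta_nv^n$. It contributes $\sum_n(2n+|j|)|\beta_n|^2$ to Eq. (18).

Let $\gamma_n$ be the Taylor coefficients of $\beta\big((v+t)/(1+tv)\big)$. Then $\gamma_0=\beta(t)$, and $\sum_n|\gamma_n|^2$ is the circular mean of $P|\beta|^2$, which equals $(1-t^2)\|f_j\|^2$. The area integral of $|\beta'|^2$ over the disc is conformally invariant, so $\sum_n n|\gamma_n|^2=\sum_n n|\beta_n|^2$. Consequently

$$
(1-t^2)\|f_j\|^2-|\beta(t)|^2\le\sum_nn|\beta_n|^2 . \tag{19}
$$

For $j=0$ we have $|\beta(t)|^2=(1-t^2)|\langle\psi_t|F\rangle|^2$. For $j\ne0$, the Cauchy–Schwarz inequality gives

$$
|\beta(t)|^2\le\frac{\mathrm{artanh}\,t}{t}\sum_n(2n+1)|\beta_n|^2 .
$$

Summing Eq. (19) over $j$ and $i$ and using Eq. (18), we obtain

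$$
\langle\psi_t|\rho_0|\psi_t\rangle\ge1-\delta,\qquad
\delta=\epsilon\Big(\frac12+\frac{\mathrm{artanh}\,t}{t}\Big). \tag{20}
$$

The Schmidt probabilities of $\psi_t$ are $(1-t^2)t^{2n}$. The fidelity of $\psi_t$ with a state of entanglement dimension $S$ is at most the sum of the $S$ largest, which is $1-t^{2S}$. Hence *any state obeying Eq. (17) has*

$$
S\ge\frac{\ln(1/\delta)}{2\ln(1/t)} . \tag{21}
$$

At $\epsilon=0$, the Gouy rates single out $\rho_0=|\psi_t\rangle\langle\psi_t|$ among all mixed states and force $S=\infty$. Condition (17) involves no fringe visibilities or absolute count rates.

## 4. Type-I SPDC beyond the double Gaussian approximation

We now apply these results to the sinc state, with $d=2$. Take collinear, degenerate, phase-matched type-I SPDC without walk-off. The Gaussian pump has Rayleigh length $z_p$ and is focused at the crystal centre. For a crystal of length $L$ and refractive index $n_c$, put $b=L/2n_c$ and $w=iz_p$. The wavefunction is [7,8]

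$$
\Phi\propto e^{-z_p|p_1+p_2|^2/4k}\,\mathrm{sinc}\frac{b|p_1-p_2|^2}{4k}
=\frac1{2b}\int_{-b}^b\Phi_{w,s}\,ds .
$$

Equation (8) factors as

$$
D_{w,s}=(z_1+z_2-2w)(Z-s),\qquad
\frac1{Z-w}=\frac12\Big(\frac1{z_1-w}+\frac1{z_2-w}\Big).
$$

The map $z\mapsto1/(z-w)$ sends the closed lower half-plane, with infinity included, onto a disc. Since a disc is strictly convex, $\mathrm{Im}\,Z\le0$, with equality only for real $z_1=z_2$. Integration over $s$ gives

$$
A\propto\frac{\Lambda(Z)}{z_1+z_2-2w},\qquad \Lambda(Z)=\ln\frac{Z+b}{Z-b}. \tag{22}
$$

The function $\Lambda$ continues analytically from below, without zeros, across every real point except $\pm b$. The state is therefore regular on every hyperbola that avoids $(b,b)$ and $(-b,-b)$.

At equal distances outside the crystal, $\Lambda$ is real. The Gouy phase there varies exactly as that of the pump, whatever the crystal length. The crystal-dependent term $\arctan(z/z_-)$ of the double Gaussian model is absent, which is a further reason to use unequal distances.

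To compute $G$, we apply Cauchy's formula to $-\Lambda'/\Lambda$. This function is analytic off $[-b,b]$ and behaves as $1/Z$ at infinity. Small circles around $\pm b$ contribute nothing in the limit, because $\Lambda$ diverges there. The boundary values $\Lambda(s\pm i0)=\ln\frac{b+s}{b-s}\mp i\pi$ then give

$$
-\frac{\Lambda'(Z)}{\Lambda(Z)}=\int_{-b}^b\frac{d\mu(s)}{Z-s},\qquad
d\mu=\frac{2b\,ds}{(b^2-s^2)\big[\pi^2+\ln^2\frac{b+s}{b-s}\big]} . \tag{23}
$$

This is an instance of the Markov–Krein correspondence [19]. Expansion at infinity shows that the even, positive measure $\mu$ has total mass $1$ and second moment $2b^2/3$.

Equation (23) implies $\partial_a\ln A=-\int\partial_a\ln D_{w,s}\,d\mu$ for $Z\notin[-b,b]$. The exact Gouy rates are thus averages of the nonnegative slice rates in Eq. (9), and we may interchange the integrals. A hyperbola meets the diagonal at only two points, so Eq. (10) applies to all but at most two slices. We obtain

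$$
G=2\pi\int_{-b}^b\mathrm{Re}\left[1-\frac{4z_0^2(w-s)^2}{\big(D_{w,s}(c_1,c_2)-2z_0^2\big)^2}\right]^{-1/2}d\mu(s). \tag{24}
$$

For $c_a=0$ and $z_0>b$, this reduces to

$$
G=\frac{2\pi z_0^2}{\sqrt{z_0^2+z_p^2}}\int_{-b}^b\frac{d\mu(s)}{\sqrt{z_0^2-s^2}} .
$$

When $z_p>b$, we bound $s^2$ by $b^2$ and choose $z_0^2=2z_p^2b^2/(z_p^2-b^2)$. The result is

$$
G\le\frac{4\pi\,b\,z_p}{z_p^2+b^2}<2\pi . \tag{25}
$$

A violation also exists for arbitrary focusing. Fix $c_1\ne c_2$, both different from $\pm b$. Then $D_{w,s}(c_1,c_2)$ is bounded away from zero on $[-b,b]$, and Eq. (24) gives, for small $z_0$,

$$
G=2\pi+4\pi z_0^2\,\mathrm{Re}\,h+O(z_0^4),\qquad
h(c_1,c_2)=\int\frac{(w-s)^2\,d\mu(s)}{D_{w,s}(c_1,c_2)^2}=\partial_1\partial_2\ln A . \tag{26}
$$

Take $c_2>b$. As a function of $c_1$, $D_{w,s}$ has one zero. Its imaginary part is $2z_p(c_2-s)^2/|2c_2-w-s|^2$, which has a positive lower bound on $[-b,b]$. So $h$ is analytic in the closed lower half-plane of $c_1$ and decays as $c_1^{-2}$. It follows that $\int_{-\infty}^{\infty}h\,dc_1=0$.

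Either $\mathrm{Re}\,h$ is negative on some interval of $c_1$, or it vanishes on the whole real line. In the second case $h=0$, by the maximum principle and the decay at infinity. If this happened for all $c_2>b$, the symmetric function $A$ would factorize on $z_1,z_2>b$, giving $A(z,z)A(c,c)=A(z,c)^2$. By Eq. (22), the left side diverges as $z\to b$ while the right side stays finite.

We can therefore choose $c_1,c_2$ with $\mathrm{Re}\,h<0$. Hence *the sinc state violates $G\ge2\pi$ on some hyperbola, without filtering, for every crystal length and pump waist.*

To certify the entanglement dimension, place an aperture $e^{-\eta H}$ with $\eta>b$ in each arm. This shifts $w$ and $s$ by $i\eta$. We use the reference lengths $z_+=z_p+\eta$ and $z_-=\eta$. Let $D_0=D_{iz_+,iz_-}$ and $Y=Z-i\eta$, with $Z$ now computed from $w=iz_+$. Then

$$
A\propto\frac{Y\Lambda(Y)}{D_0},\qquad |Y|\ge\eta .
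$$

The quantity $1/Y=(z_1+z_2-2iz_+)/D_0$ is a polynomial in $u_1,u_2$ divided by $1-tu_1u_2$. Also, $Y\Lambda(Y)$ is a zero-free analytic function of $1/Y$ for $|1/Y|<1/b$. Thus $q$ is smooth and positive on the closed bidisc.

By Eq. (23) and the evenness of $\mu$,

$$
g_1-g_1^{\rm DG}=\mathrm{Im}\left[\partial_1Y\int\frac{s^2\,d\mu(s)}{Y(Y^2-s^2)}\right].
$$

Equation (9) gives $|\partial_1Y|/|Y|^2=2|z_2-iz_+|^2/|D_0|^2\le g_1^{\rm DG}/\eta$. Moreover, $|Y|/(|Y|^2-b^2)\le\eta/(\eta^2-b^2)$. The same estimates hold for photon 2, so Eq. (17) is satisfied with

$$
\epsilon=\frac{2b^2}{3(\eta^2-b^2)} . \tag{27}
$$

The apertures are local filters, so Eq. (21) bounds the entanglement dimension of the source itself.

Finally, we insert the parameters used in Ref. [9] to discuss the experiment of Ref. [5]: pump wavelength $351$ nm, pump waist $178\ \mu$m and $L=7$ mm. These give $z_p\simeq284$ mm and $b\le3.5$ mm. Equation (25) predicts $G\le0.16$ rad, against the separable minimum of $6.28$ rad.

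For $z_p=2500\,b$, which corresponds to a waist of about $1$ mm when $b=3.5$ mm, choose $\eta=5b$. Then $\epsilon=1/36$, $t\simeq0.836$ and $\delta\simeq0.054$. Equation (21) certifies $S\ge9$ from the radial modes alone.

These numbers are predictions. The data of Ref. [5] were taken with a longitudinal scan of one arm only and do not determine $G$.

## 5. Concluding remarks

The familiar Gouy shift of $\pi/2$ per photon and per transverse direction is a lower bound for separable photon pairs scanned along a hyperbola. Entangled pairs can accumulate an arbitrarily small fraction of it, and with local filters a deficit characterizes one-copy distillability. The dependence on common Rayleigh lengths found in Ref. [9] becomes the identity (14), which extends to mixed Gaussian states as the inequality (16). For general states, the Gouy rates bound the entanglement dimension through Eq. (21). The sinc state shows a deficit for all pump and crystal parameters, even though its second moments diverge.

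The analysis is paraxial and monochromatic. It assumes trusted detectors in both arms, so it certifies entanglement and makes no claim about steering, which is treated in Ref. [8]. The filters in the converse of Eq. (12) depend on the state. An experiment will also have to control the error made by sampling the Gouy rates at finitely many planes.
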